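\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ga}{\mathbb G}
\newcommand{\Mc}{\mathscr M}
\newcommand{\Ak}{\mathcal A}
\newcommand{\Sf}{\mathsf S}
\newcommand{\Tf}{\mathsf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\vec 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singularity for random $S$-adic systems]{An elementary proof of spectral singularity for random $S$-adic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
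Solomyak proved a singularity criterion for $S$-adic systems generated by i.i.d.\ unimodular substitutions. Under irreducibility and positivity assumptions, if the exponent of the spectral cocycle is less than half that of the substitution matrices, then the spectrum is almost surely singular to any prescribed measure that does not charge the rationals. His proof rests on the equidistribution theorem of Benoist and Quint. We give an elementary proof of the full statement. The spectral part is one inequality for Rokhlin towers. The equidistribution that is needed is proved directly, by rearranging the factors in a product of nonnegative matrices.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the spectral type of {\em $S$-adic systems}, the subshifts obtained by composing an infinite sequence of substitutions. General accounts can be found in \cite{BD,BSTY}, and in \cite{Queff} for the case of a single substitution. Bufetov and Solomyak \cite{BuSo20} attached to such a system a {\em spectral cocycle}, which is a twisted version of the product of the substitution matrices. For one primitive aperiodic substitution with an irreducible characteristic polynomial, they showed in \cite{BuSo22} that the spectrum is singular whenever the twisted Lyapunov exponent is less than half of the untwisted one.

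Solomyak \cite[Theorem 3.1]{Sol} obtained a random counterpart, with a stronger conclusion: almost every system is singular to any fixed measure that gives no mass to the rationals. His proof combines the equidistribution theorem of Benoist and Quint \cite{BQ1,BQ3} for random walks on the torus, a proposition of Simmons and Weiss \cite{SiWe} that lifts it to a skew product, and the estimates of \cite{BuSo20} for the local dimension of spectral measures of suspension flows.

The first of these carries most of the difficulty. It is proved by the exponential drift method. The other approach to equidistribution, due to Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and extended by He and de Saxc\'e \cite{HdS}, depends on discretized sum-product theory. Very recently Frisch and Vigdorovich \cite{FV} found a short classification of stationary measures for $SL(d,\Z)$, and for irreducible subgroups containing a nontrivial unipotent element. For general strongly irreducible groups they appeal to the work of He and de Saxc\'e. The semigroups considered here need not contain unipotent elements.

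Our aim is to prove Solomyak's theorem, restated as Theorem~\ref{th:main}, without any of these results. There are two simplifications. First, singularity is read off from the Rokhlin towers (Lemma~\ref{lem:tower}). This removes the suspension flow and the local dimensions of spectral measures. It also requires only convergence in probability, so it is enough to know that the {\em averaged laws} of the random walk equidistribute. Second, for nonnegative matrices this fact has a short proof. Rearranging a suitable word in the generators keeps its probability and multiplies its product by nearly any factor we like. The walk therefore contains a uniform random dilation, and such a dilation forces a stationary measure of positive dimension to have a Haar component.

Beyond standard analysis and probability, we use only the Perron--Frobenius and Furstenberg--Kesten theorems and the two basic facts about $S$-adic shifts in Theorem~\ref{th:basic}, which \cite{Sol} uses as well.

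Several ingredients are borrowed. The identity behind Lemma~\ref{lem:tower} is the one that underlies matrix Riesz products \cite{Queff,BuSo20}, and Lemma~\ref{lem:growth} is an averaged form of the subadditivity argument in \cite{BuSo22,Sol}. Lemma~\ref{lem:dim} uses a Margulis function for pairs of points, as in \cite{EM,BQ1}; positive dimension is also the first step in \cite{BFLM,BZ}. The first half of the proof of Lemma~\ref{lem:words} is the classical cross-ratio argument for non-arithmeticity \cite{Ben,GU}. Bounding a Fourier coefficient by Cauchy--Schwarz and a random dilation is the method of Hochman \cite{Hoch}, and of Li \cite{Li} and Li and Sahlsten \cite{LS}, who get the dilation from a stopping time and a renewal theorem. Extracting a Haar component from positive entropy follows the treatment of the Rudolph--Johnson theorem in \cite{BLMV}. Theorem~\ref{th:equi} itself is a special case of \cite{BFLM,BQ3}, and what we contribute to it is the proof.

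\section{Preliminaries}

We write $e(s)=e^{2\pi i s}$, $|v|=\max_i|v_i|$ and $\|A\|=\sum_{i,j}|A_{ij}|$. The vector of ones is $\one$, and $m_d$ is the Haar measure on $\T^d=\R^d/\Z^d$. Inequalities between vectors or matrices are entrywise, and $\pm u\ge w$ means that $u\ge w$ or $-u\ge w$.

\subsection{Substitutions and $S$-adic systems}
Let $\Ak=\{1,\ldots,d\}$, $d\ge2$. A {\em substitution} $\zeta$ replaces each letter by a nonempty word. The $(i,j)$ entry of its matrix $\Sf_\zeta$ counts the letters $i$ in $\zeta(j)$. For a sequence $\ba=(\zeta_n)_{n\ge1}$ of substitutions put $\zeta^{[n]}=\zeta_1\circ\cdots\circ\zeta_n$. The space $X_\ba\subset\Ak^\Z$ consists of the sequences whose finite subwords all occur in words of the form $\zeta^{[n]}(b)$. The shift on $X_\ba$ is denoted by $T$, and the shift on sequences of substitutions by $\sigma$.

By compactness, for every $n$ each $x\in X_\ba$ can be written as
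\begin{equation}\label{eq:rep}
x=T^i\zeta^{[n]}(x'),\qquad x'\in X_{\sigma^n\ba},\quad 0\le i<|\zeta^{[n]}(x_0')|,
\end{equation}
where the image of $x'_0$ begins at position $0$. The sequence $\ba$ is {\em recognizable} if these representations are unique, and $X_\ba$ is {\em aperiodic} if it has no periodic point.

\begin{theorem}\label{th:basic}
{\rm (a) \cite[Theorems 5.2 and 5.7]{BD}} If some block of substitutions whose composition has a strictly positive matrix occurs infinitely often in $\ba$, then $(X_\ba,T)$ has a unique invariant probability measure $\mu_\ba$.

{\rm (b) \cite[Theorem 4.6]{BSTY}} If all $\Sf_{\zeta_n}$ are nonsingular and $X_\ba$ is aperiodic, then $\ba$ is recognizable.
\end{theorem}

\subsection{Random $S$-adic systems}\label{sec:rand}
Let $\mathfrak R$ be a finite set of substitutions and $\Prob$ a fully supported Bernoulli measure on $\Omega=\mathfrak R^\N$. Let $\Gamma$ be the semigroup with generators $\Sf_\zeta^\Tf$, $\zeta\in\mathfrak R$. From now on we make the assumptions of \cite{Sol}:
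\begin{enumerate}
\item[{\bf (B1)}] the generators have determinant $1$, and $X_\ba$ is almost surely aperiodic;
\item[{\bf (B2)}] $\Gamma$ is strongly irreducible: it preserves no finite union of nonzero proper subspaces of $\R^d$;
\item[{\bf (B3)}] some $G\in\Gamma$ is strictly positive.
\end{enumerate}
Let $C_0$ be the largest norm of a generator or its inverse, and set
$$
g_n=\Sf_{\zeta_n}^\Tf,\qquad A_n=g_n\cdots g_1,\qquad \lambda=\lim_{n\to\infty}\frac1n\log\|A_n\|.
$$
By the Furstenberg--Kesten theorem \cite{FK}, the limit exists and is constant almost surely. The coordinates of $A_n\one$ are the lengths $|\zeta^{[n]}(b)|$; let $h_n$ be the least of them.

The generators are nonnegative integer matrices with no zero row or column. Hence a product that has $G$ as a factor is strictly positive. Also, no generator decreases the least coordinate of a positive vector, and $G$ at least doubles it. Since a word with product $G$ occurs with positive frequency, $h_n$ grows exponentially almost surely, and $\lambda>0$.

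\subsection{Spectral cocycle}
If $\zeta(b)=u_1^bu_2^b\ldots$, define, as in \cite{BuSo20},
\begin{equation}\label{eq:M}
\Mc_\zeta(\bt)_{bc}=\sum_{j:\ u^b_j=c}e\bigl(-t_{u_1^b}-\cdots-t_{u_{j-1}^b}\bigr),\qquad \bt\in\T^d,\quad b,c\in\Ak.
\end{equation}
Grouping the letters of $\zeta(\xi(b))$ by the letter of $\xi(b)$ they come from gives $\Mc_{\zeta\circ\xi}(\bt)=\Mc_\xi(\Sf_\zeta^\Tf\bt)\Mc_\zeta(\bt)$. Thus the matrices $\Mc_n(\ba,\bt)=\Mc_{\zeta^{[n]}}(\bt)$ satisfy
$$
\Mc_{n+k}=(\Mc_k\circ\Ga^n)\,\Mc_n,\qquad\text{where}\quad \Ga(\ba,\bt)=(\sigma\ba,g_1\bt).
$$
The skew product $\Ga$ preserves $\Prob\times m_d$. If it is ergodic, then by \cite{FK} the limit
\begin{equation}\label{eq:chi}
\chi=\lim_{n\to\infty}\frac1n\log\|\Mc_n(\ba,\bt)\|
\end{equation}
exists and is constant almost everywhere.

\subsection{Spectral measures and towers}\label{sec:tower}
Suppose that $\ba$ is recognizable, $X_\ba$ is uniquely ergodic and $h_n\to\infty$. Let $Uf=f\circ T$ on $L^2(\mu_\ba)$. The {\em spectral measure} of $f$ is the measure $\sigma_f$ on $\T$ with $\int e(k\omega)\,d\sigma_f(\omega)=\langle U^kf,f\rangle$ for $k\in\Z$. We write $p(U)$ for the functional calculus in which $e(\omega)$ corresponds to $U$, so that $\sigma_f(Z)=\|\mathbf 1_Z(U)f\|_2^2$.

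Let $f_{n,b}$ be the indicator of $\zeta^{[n]}\{x'\in X_{\sigma^n\ba}:x'_0=b\}$. By recognizability these sets are the bases of $d$ towers, of heights $|\zeta^{[n]}(b)|$, whose floors partition $X_\ba$. In particular,
\begin{equation}\label{eq:base}
\sum_b\|f_{n,b}\|_2^2\le 1/h_n.
\end{equation}
A function of $x_{-r},\ldots,x_r$ is constant on every floor except the lowest $r$ and the highest $r$ of each tower, and these have total measure at most $2r/h_n$. So the functions $U^if_{n,b}$ span a dense subspace. Consequently, the maximal spectral type is singular to a measure $\nu$ as soon as every $\sigma_{f_{n,b}}$ is.

\begin{lemma}\label{lem:tower}
For all $\ell,n\ge1$, $c\in\Ak$ and Borel sets $Z\subset\T$,
$$
\sigma_{f_{\ell,c}}(Z)\le\frac{d^2}{h_{\ell+n}}\,\sup_{\omega\in Z}\bigl\|\Mc_n(\sigma^\ell\ba,\omega A_\ell\one)\bigr\|^2.
$$
\end{lemma}

\begin{proof}
Write $\zeta_{\ell+1}\circ\cdots\circ\zeta_{\ell+n}(b)=u_1^bu_2^b\ldots$. By \eqref{eq:rep} for $\sigma^\ell\ba$, the base of tower $c$ at level $\ell$ is a union of floors of level $\ell+n$. In tower $b$ they are the floors at the heights $|\zeta^{[\ell]}(u_1^b\ldots u_{j-1}^b)|$ with $u_j^b=c$. The floor at height $i$ has indicator $U^{-i}f_{\ell+n,b}$, so \eqref{eq:M} gives
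$$
f_{\ell,c}=\sum_b p_b(U)f_{\ell+n,b},\qquad p_b(\omega)=\Mc_n(\sigma^\ell\ba,\omega A_\ell\one)_{bc}.
$$
Apply $\mathbf 1_Z(U)$, note that $\mathbf 1_Z(U)p_b(U)$ has norm at most $\sup_Z|p_b|$, and use \eqref{eq:base}.
\end{proof}

\subsection{Expansion and equidistribution}
By the Perron--Frobenius theorem, $G$ has positive right and left eigenvectors $p,q$, with eigenvalue $\theta$ and $\langle q,p\rangle=1$, such that
\begin{equation}\label{eq:PF}
\theta^{-n}G^n\longrightarrow\Pi:=pq^\Tf.
\end{equation}
By (B2), the $\Gamma$-orbit of a nonzero vector spans $\R^d$. The same is true for the transposed semigroup, as one sees by taking orthogonal complements.

\begin{lemma}\label{lem:exp}
If $\beta<\lambda$, then $\Prob\bigl(\pm A_nv\ge e^{\beta n}|v|\one\bigr)\to1$ as $n\to\infty$, uniformly in $v\in\R^d\setminus\{0\}$. The same holds with $A_n^\Tf$ in place of $A_n$.
\end{lemma}

\begin{proof}
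The set $\mathcal C=\{v:\pm v\ge0\}$ is $\Gamma$-invariant. Given $v\ne0$, choose $X\in\Gamma$ with $\langle q,Xv\rangle\ne0$. By \eqref{eq:PF}, some $G^nXv$ lies in the interior of $\mathcal C$. By compactness of the unit sphere, finitely many elements of $\Gamma$ suffice to bring every vector into $\mathcal C$. Hence there are $L_0$ and $c>0$ with $\Prob(A_{L_0}v\in\mathcal C)\ge c$ for all $v$, and then $\Prob(A_{jL_0}v\notin\mathcal C)\le(1-c)^j$.

Given $\eps>0$, we can therefore fix $L$ such that, for every $v$, each of the events $A_Lv\in\mathcal C$ and $A_L>0$ has probability at least $1-\eps$. Split $A_n=H_4H_3H_2H_1$, where $H_1,H_2,H_4$ have $L$ factors each. With probability at least $1-3\eps$ we have $H_1v\in\mathcal C$, and all entries of $H_2$ and $H_4$ are at least $1$. In that case
$$
\pm A_nv\ge\|H_3\|\,|H_1v|\,\one\ge C_0^{-L}\|H_3\|\,|v|\,\one.
$$
Since $\frac1n\log\|H_3\|\to\lambda$ in probability, the first claim follows. The same argument applies to $A_n^\Tf$, which has the law of $g_n^\Tf\cdots g_1^\Tf$.
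\end{proof}

Call $\bt\in\T^d$ {\em irrational} if $\bt\notin\Q^d/\Z^d$. The following is proved in Section~\ref{sec:equi}.

\begin{theorem}\label{th:equi}
For every irrational $\bt$, the measures $\eta_N=\frac1N\sum_{n=0}^{N-1}\E\,\delta_{A_n\bt}$ converge weakly to $m_d$.
\end{theorem}

\section{The singularity theorem}

\begin{theorem}[Solomyak {\cite[Theorem 3.1]{Sol}}]\label{th:main}
Let $\mathfrak R$ be a finite set of substitutions and $\Prob$ a fully supported Bernoulli measure on $\Omega=\mathfrak R^\N$, satisfying {\bf (B1)--(B3)}. Then $\lambda>0$, and the following hold.

{\bf (i)} The system $(\Omega,\sigma,\Prob)$ is ergodic, $\log(1+\|\Sf_{\zeta_1}\|)$ is integrable, some block of positive probability has a strictly positive matrix, and the substitutions are finite in number and have nonsingular matrices. For $\Prob$-a.e.\ $\ba$ the system $(X_\ba,T)$ is aperiodic, recognizable and uniquely ergodic.

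{\bf (ii)} The map $\Ga$ is ergodic for $\Prob\times m_d$, so the exponent $\chi$ in \eqref{eq:chi} exists.

{\bf (iii)} Suppose that $\chi<\lambda/2$, and let $\nu$ be a $\sigma$-finite Borel measure on $\T$ with $\nu(\Q/\Z)=0$. Then for $\Prob$-a.e.\ $\ba$ the maximal spectral type of $(X_\ba,T,\mu_\ba)$ is singular to $\nu$. In particular, any given weakly mixing transformation is spectrally disjoint from almost every one of these systems.
\end{theorem}

\begin{proof}
(i) We saw in Section~\ref{sec:rand} that $\lambda>0$. The first four properties, called (C1)--(C4) in \cite{Sol}, are clear from the assumptions. Almost surely every block occurs in $\ba$ infinitely often, so the rest follows from (B1), (B3) and Theorem~\ref{th:basic}.

\smallskip

(ii) The functions $\phi(\ba)e(\langle k,\bt\rangle)$, with $\phi$ bounded and $k\in\Z^d$, span a dense subspace of $L^2(\Prob\times m_d)$. The correlation at time $n$ of two of them equals
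$$
\E\bigl[\phi(\sigma^n\ba)\,\overline{\phi'(\ba)}\,\mathbf 1\{A_n^\Tf k=k'\}\bigr].
$$
It tends to $0$ if $k\ne0$, by Lemma~\ref{lem:exp}. It vanishes if $k=0\ne k'$, and it tends to $\E\phi\,\overline{\E\phi'}$ if $k=k'=0$. So $\Ga$ is mixing.

\smallskip

(iii) We first transfer \eqref{eq:chi} from almost every point to every irrational point.

\begin{lemma}\label{lem:growth}
If $\bt$ is irrational and $\beta>\chi$, then $\Prob\bigl(\|\Mc_n(\ba,\bt)\|>e^{\beta n}\bigr)\to0$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Fix $\alpha\in(\chi,\beta)$. Put $F_0=0$ and $F_n=\log^+(e^{-\alpha n}\|\Mc_n\|)$. These functions are continuous and satisfy $F_{n+k}\le F_n+F_k\circ\Ga^n$, so $0\le F_n\le Cn$ with $C=\max F_1$. The functions $u_n=\E F_n(\ba,\cdot)$ are continuous on $\T^d$, and by independence
$$
u_{n+k}(\bt)-u_n(\bt)\le\E\,u_k(A_n\bt).
$$
Sum over $0\le n<N$. The left side telescopes to $\sum_{j=0}^{k-1}(u_{N+j}(\bt)-u_j(\bt))$, which is at least $k\,u_{N+k}(\bt)-2Ck^2$. The right side becomes $N\int u_k\,d\eta_N$. By Theorem~\ref{th:equi},
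$$
\limsup_{N\to\infty}\frac{u_N(\bt)}N\le\int\frac{F_k}k\,d(\Prob\times m_d)\qquad\text{for every }k.
$$
As $k\to\infty$, the integrand tends to $0$ boundedly almost everywhere, by \eqref{eq:chi}. Hence $u_n(\bt)/n\to0$. By Markov's inequality, the probability in question is at most $u_n(\bt)/((\beta-\alpha)n)$.
\end{proof}

Replacing $\nu$ by an equivalent measure, we may assume that it is finite. Fix $\beta\in(\chi,\lambda/2)$ and $\ell\ge1$, and consider the random sets
$$
Z_n=\bigl\{\omega\in\T:\ \|\Mc_n(\sigma^\ell\ba,\omega A_\ell\one)\|\le e^{\beta n}\bigr\}.
$$
If $\omega$ is irrational, then so is $\omega A_\ell\one$, and $\sigma^\ell\ba$ is independent of $A_\ell$. Thus $\Prob(\omega\notin Z_n)\to0$ by Lemma~\ref{lem:growth}. Integrating against $\nu$, we get $\E\,\nu(\T\setminus Z_n)\to0$. Moreover, $e^{2\beta n}/h_{\ell+n}\to0$ in probability, by Lemma~\ref{lem:exp} with $v=\one$, because $2\beta<\lambda$.

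Along a subsequence both quantities tend to $0$ almost surely. By Lemma~\ref{lem:tower}, along this subsequence
$$
\sigma_{f_{\ell,c}}(Z_n)\to0\quad\text{and}\quad\nu(\T\setminus Z_n)\to0,
$$
so $\sigma_{f_{\ell,c}}\perp\nu$. There are countably many pairs $(\ell,c)$, and the singularity claim follows from Section~\ref{sec:tower}. For the last assertion, let $\nu$ represent the maximal spectral type of the weakly mixing transformation on the functions of mean zero. This measure has no atoms.
\end{proof}

\section{Proof of equidistribution}\label{sec:equi}

A finite measure $\eta$ on $\T^d$ is {\em stationary} if $\E\,(g_1)_*\eta=\eta$. For $y\in\T^d$, let $|y|$ be the least norm of a lift of $y$. We show that the limit points of $\eta_N$ are stationary and have positive dimension, and then that $m_d$ is the only probability measure with these two properties.

\subsection{Positive dimension}

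\begin{lemma}\label{lem:dim}
Let $\bt$ be irrational. Every weak limit point $\eta$ of $(\eta_N)$ is stationary, and for some $C,\delta>0$,
\begin{equation}\label{eq:dim}
(\eta\times\eta)\{(y,z):|y-z|\le r\}\le Cr^\delta\qquad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
The measures $\E(A_j)_*\eta_N$ and $\eta_N$ differ by at most $2j/N$ in total variation. In particular, $\eta$ is stationary.

\smallskip

{\sc Step 1.} {\em Distinct points move apart.} For $v\ne0$, the quantity $(|A_Lv|/|v|)^{-1/L}$ never exceeds $C_0$. By Lemma~\ref{lem:exp}, it is at most $e^{-\lambda/2}$ with probability tending to $1$ as $L\to\infty$, uniformly in $v$. So we can fix $L$ and $a<1$ such that $\E|A_Lv|^{-\delta}\le a|v|^{-\delta}$ for all $v\ne0$, where $\delta=1/L$. This inequality carries over to points $y\in\T^d$ with $0<|y|\le\frac12C_0^{-L}$. For larger $|y|$ we have $|A_Ly|\ge\frac12C_0^{-2L}$. Therefore $\E|A_Ly|^{-\delta}\le a|y|^{-\delta}+b$ for all $y\ne0$, with a constant $b$. Iteration and Markov's inequality give, with $C_1=b/(1-a)$,
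\begin{equation}\label{eq:repel}
\limsup_{n\to\infty}\Prob(|A_ny|\le r)\le C_1r^\delta,\qquad y\in\T^d\setminus\{0\}.
\end{equation}

{\sc Step 2.} {\em The largest atom of $\eta_J$ tends to $0$.} Restarting the walk at its first visit to an atom $y$ shows that $\eta_J\{y\}\le\frac1J\sum_{n<J}\Prob(A_ny=y)$. The point $y$ is irrational, so some $\Q$-linear map $\psi:\R\to\R$ with $\psi(1)=0$ gives a nonzero vector $v=(\psi(y_i))_i$. If $A_ny=y$, then $A_nv=v$. By Lemma~\ref{lem:exp}, the probability of this tends to $0$ uniformly in $v$.

\smallskip

{\sc Step 3.} For $r\le\frac12$ put $\varphi(y)=\prod_i\max(0,1-|y_i|/r)$ and $\mathcal E(\kappa)=\iint\varphi(y-z)\,d\kappa(y)\,d\kappa(z)$. Since $\varphi$ is continuous and positive definite, $\mathcal E$ is weakly continuous and convex on probability measures. For fixed $J$, convexity and \eqref{eq:repel} yield
\begin{align*}
\limsup_{n\to\infty}\mathcal E\bigl(\E(A_n)_*\eta_J\bigr)
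&\le\limsup_{n\to\infty}\iint\Prob(|A_n(y-z)|\le r)\,d\eta_J(y)\,d\eta_J(z)\\
&\le C_1r^\delta+\max_y\eta_J\{y\}.
\end{align*}
The average of $\E(A_n)_*\eta_J$ over $n<N$ equals the average of $\E(A_j)_*\eta_N$ over $j<J$, so it has $\eta$ as a limit point. Hence $\mathcal E(\eta)$ obeys the same bound. Let $J\to\infty$ to get $\mathcal E(\eta)\le C_1r^\delta$. As $\varphi(y)\ge2^{-d}$ for $|y|\le r/2$, this proves \eqref{eq:dim}.
\end{proof}

\subsection{Dilation by rearrangement}

\begin{lemma}\label{lem:words}
For every $K\ge2$ there are a strictly positive real matrix $W$ and $K$ words in the generators, all rearrangements of one another, whose products $W_1,\ldots,W_K$ satisfy
$$
\frac{i-1}K\,W<W_i<\frac iK\,W,\qquad 1\le i\le K.
$$
\end{lemma}

\begin{proof}
For $X\in\Gamma$ let $\gamma(X)=\langle q,Xp\rangle>0$, so that $\Pi X\Pi=\gamma(X)\Pi$. Choose a finite set $F\subset\Gamma$ such that both $\{Xp:X\in F\}$ and $\{X^\Tf q:X\in F\}$ span $\R^d$. For $X,X'\in F$ and $Y=G^jX'$,
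$$
\frac{\gamma(XY)}{\gamma(X)\gamma(Y)}-1=\frac{\langle X^\Tf q,\,(\theta^{-j}G^j-\Pi)X'p\rangle}{\gamma(X)\gamma(X')}.
$$
These numbers tend to $0$ as $j\to\infty$. For no $j$ do they all vanish, since $G^j$ is invertible and $\Pi$ has rank one. So we can fix $X,Y\in\Gamma$ for which the ratio $\rho$ of the smaller to the larger of $\gamma(XY)$ and $\gamma(X)\gamma(Y)$ satisfies $1-1/K<\rho<1$.

The words $G^nXYG^{2n}$ and $G^nXG^nYG^n$ are rearrangements of each other. Divided by $\theta^{3n}$, their products converge to $\gamma(XY)\Pi$ and $\gamma(X)\gamma(Y)\Pi$. Call them $U_n$ and $V_n$, in such an order that $U_n/c_n\to\Pi$ and $V_n/c_n\to\rho\Pi$ for some scalars $c_n>0$. The powers of $\rho$ decrease from $1$ to $0$ in steps smaller than $1/K$, so each open interval $(\frac{i-1}K,\frac iK)$ contains a power $\rho^{j_i}$. Let $J=\max_i j_i$. Since
$$
c_n^{-J}\,V_n^{j_i}U_n^{J-j_i}\longrightarrow\rho^{j_i}\Pi,
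$$
we can take $W_i=V_n^{j_i}U_n^{J-j_i}$ and $W=c_n^J\Pi$ with $n$ large.
\end{proof}

These inequalities survive multiplication on either side by nonnegative matrices. So a single occurrence of one of the $K$ words dilates the entire product.

\begin{lemma}\label{lem:stop}
Let $R\ge2$. For every sufficiently small $r>0$ there is an almost surely finite stopping time $\tau$ for $(g_n)$ such that $B=g_1g_2\cdots g_\tau$ satisfies
$$
\bigl|\E\,e(\langle k,Bv\rangle)\bigr|\le5/R\qquad\text{whenever }\ 1\le|k|\le R,\quad r/R\le|v|\le r.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exp}, fix $L$ such that for every $u\ne0$ each of the events $\pm A_Lu\ge R|u|\one$ and $\pm A_L^\Tf u\ge R|u|\one$ has probability at least $1-1/R$. Put $M=RC_0^{2L+1}$ and apply Lemma~\ref{lem:words} with $K\ge2\pi MR$. Read $g_1,g_2,\ldots$ in four stages, multiplying from left to right.
\begin{enumerate}
\item Read $L$ generators. Call their product $H$.
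\item Read consecutive blocks of the same length as the $K$ words, until a block is one of these words. Write the product as $DW_I$, where $W_I$ comes from the last block.
\item Read generators, possibly none, until their product $D'$ satisfies $\|DWD'\|\ge1/r$.
\item Read $L$ more generators. Call their product $H'$.
\end{enumerate}
Every stage ends almost surely (the third because $DW>0$ and $\lambda>0$), and $B=HDW_ID'H'$. The $K$ words are distinct and equally probable, and the rule in stage (3) involves $W$, not $W_I$. Therefore $I$ is uniform on $\{1,\ldots,K\}$ and independent of $(H,D,D',H')$. Both $H$ and $H'$ have the law of $A_L$.

The law of $D$ does not depend on $r$. Take $r$ so small that $\Prob(\|DW\|\le1/r)\ge1-1/R$. Then, outside an event of probability at most $3/R$ determined by $(H,D,D',H')$,
$$
\pm H^\Tf k\ge R\one,\qquad\pm H'v\ge r\one,\qquad1/r\le\|DWD'\|\le C_0/r.
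$$
Fix $(H,D,D',H')$ with these properties. The number $s=\langle H^\Tf k,DWD'H'v\rangle$ satisfies $R\le|s|\le M$. By Lemma~\ref{lem:words}, on the event $I=i$ we have $\langle k,Bv\rangle=t_is$ with $\frac{i-1}K\le t_i\le\frac iK$. The average over $I$ is thus a Riemann sum, and
$$
\Bigl|\frac1K\sum_{i=1}^Ke(t_is)\Bigr|\le\Bigl|\int_0^1e(ts)\,dt\Bigr|+\frac{2\pi|s|}K\le\frac1{\pi R}+\frac{2\pi M}K\le\frac2R.
$$
Adding the exceptional probability gives the claim.
\end{proof}

\subsection{A Haar component}

\begin{prop}\label{prop:haar}
If a stationary probability measure $\eta$ satisfies \eqref{eq:dim} for some $C,\delta>0$, then $\eta\ge c\,m_d$ for some $c>0$.
\end{prop}

\begin{proof}
Let $R$ be an integer with $\delta\log R>3$. Identify $\T^d$ with $[0,1)^d$. Let $\mathcal Q_j$ be its partition into half-open cubes of side $R^{-j}$, and $Q_j(x)$ the cube containing $x$. Cubes of $\eta$-measure zero are ignored.

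\smallskip

{\sc Step 1.} {\em At suitable scales a fixed part of $\eta$ is spread out.} Put $Y_j(x)=\eta(Q_j(x))/\eta(Q_{j+1}(x))$. Each cube has $R^d$ children, so $\int Y_j\,d\eta\le R^d$. By Jensen's inequality and \eqref{eq:dim},
\begin{align*}
\sum_{j=0}^{J-1}\int\log Y_j\,d\eta&=-\int\log\eta(Q_J(x))\,d\eta(x)\\
&\ge-\log\sum_{Q\in\mathcal Q_J}\eta(Q)^2\ge\delta J\log R-\log C.
\end{align*}
Hence $\int\log Y_j\,d\eta\ge\frac23\delta\log R+1$ for infinitely many $j$. Fix such a $j$, so large that Lemma~\ref{lem:stop} applies with $r=R^{-j}$. The set $\Sigma=\{Y_j>R^{\delta/3}\}$ is a union of cubes from $\mathcal Q_{j+1}$. Since $\log(R^{-d}Y_j)\le R^{-d}Y_j$, we have pointwise
$$
\log Y_j\le\tfrac13\delta\log R+(d\log R)\,\mathbf 1_\Sigma+R^{-d}Y_j.
$$
Integrating, we obtain $\eta(\Sigma)\ge\delta/(3d)$.

\smallskip

{\sc Step 2.} {\em The walk makes this part nearly uniform.} Take $B$ from Lemma~\ref{lem:stop}. For continuous $f$, stationarity makes $\int f(g_1\cdots g_nx)\,d\eta(x)$ a bounded martingale. By optional stopping, $\E\,B_*\eta=\eta$. So the measure $\kappa_R=\E\,B_*(\eta|_\Sigma)$ satisfies $\kappa_R\le\eta$ and has mass at least $\delta/(3d)$. For $k\in\Z^d$ with $1\le|k|\le R$, the Cauchy--Schwarz inequality gives
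\begin{align*}
\Bigl|\int e(\langle k,x\rangle)\,d\kappa_R(x)\Bigr|^2
&\le\E\sum_{Q\in\mathcal Q_j}\frac1{\eta(Q)}\Bigl|\int_{Q\cap\Sigma}e(\langle k,Bx\rangle)\,d\eta(x)\Bigr|^2\\
&=\sum_{Q\in\mathcal Q_j}\frac1{\eta(Q)}\iint_{(Q\cap\Sigma)^2}\E\,e(\langle k,B(x-y)\rangle)\,d\eta(x)\,d\eta(y).
\end{align*}
Here $x-y$ is a vector in $\R^d$ of norm at most $r$. By Lemma~\ref{lem:stop}, the pairs with $|x-y|\ge r/R$ contribute at most $5/R$. For a given $x$, the remaining $y$ lie in at most $3^d$ cubes of $\mathcal Q_{j+1}$ contained in $Q\cap\Sigma$, each of measure less than $R^{-\delta/3}\eta(Q)$. The whole expression is therefore at most $5/R+3^dR^{-\delta/3}$.

Let $R\to\infty$. A weak limit point of $\kappa_R$ has vanishing Fourier coefficients at all $k\ne0$, so it equals $c\,m_d$ with $c\ge\delta/(3d)$. It is dominated by $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equi}]
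Let $\eta$ be a limit point of $(\eta_N)$, and let $c\in[0,1]$ be the largest number with $\eta\ge c\,m_d$. Suppose that $c<1$. By Lemma~\ref{lem:dim} and the invariance of $m_d$, the probability measure $(\eta-c\,m_d)/(1-c)$ is stationary and satisfies \eqref{eq:dim} with the constant $C/(1-c)^2$. Proposition~\ref{prop:haar}, applied to this measure, contradicts the maximality of $c$. Hence $\eta=m_d$.
\end{proof}

\end{document}
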